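\documentclass[10pt,journal]{IEEEtran}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Err}{\mathscr{E}}
\begin{document}
\title{Reverse Waterfilling Underestimates the Dimension of Optimal
Quantizers for Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An optimal $n$-point quantizer of a Gaussian source spans a finite number
$d_n$ of Karhunen--Lo\`eve eigenfunctions, the critical dimension. Luschgy and
Pag\`es conjectured that $d_n$ is asymptotic to the number of components kept
by reverse waterfilling at rate $\ln n$. For eigenvalues that vary regularly
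with index $-\beta$, this number is $(2/\beta)\ln n$. The conjecture is
disproved for every $\beta\ge1$, and $d_n$ is shown to be of exact order
$\ln n$. For Brownian motion, where $d_n\sim\ln n$ was expected,
$1.11\ln n\le d_n\le2.13\ln n$ holds for all large $n$. Both bounds are first
obtained as inequalities of waterfilling type for sums over eigenvalues, and
the sums are then evaluated by a limit theorem of Szeg\H{o} type. For the white
noise response of a linear time-varying filter, the bounds become areas in the
time--frequency plane. Whether $d_n/\ln n$ converges is left open.
\end{abstract}
\begin{IEEEkeywords}
Critical dimension, functional quantization, nonstationary source, principal
points, reverse waterfilling, Szeg\H{o} theorem.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{R}{everse} waterfilling, due to Kolmogorov \cite{Kolm} and
developed by Berger \cite{Berger}, gives the rate distortion function of a
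Gaussian source. It also says which components are to be encoded, namely those
whose variance lies above the water table. Hammerich \cite{Ham} carried this
picture over to the nonstationary sources generated by linear time-varying (LTV)
filters, for which the encoded components fill a region of the time--frequency
plane. One expects that a best codebook of given size uses just these
components. We show that it uses more, and we bound the excess.

We identify a centered Gaussian source with the sequence
$X=(X_1,X_2,\ldots)\in\ell^2$ of its Karhunen--Lo\`eve coefficients. They are
independent, and $X_k\sim\mathcal N(0,\lambda_k)$, where
$\lambda_1\ge\lambda_2\ge\ldots\ge0$, $\lambda_1>0$ and
$\tau\triangleq\sum_k\lambda_k<\infty$. A codebook $\C\subset\ell^2$ is
\emph{optimal} if it minimizes
\begin{equation}
 \E D(X),\qquad D(x)\triangleq\min_{a\in\C}|x-a|^2, \label{dist}
\end{equation}
among all sets of at most $n$ points. Tarpey, Li and Flury \cite{TLF} proved in
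finite dimension, and Luschgy and Pag\`es \cite{LP02} in Hilbert space, that an
optimal codebook spans a leading eigenspace. Its dimension $d_n$ is the
\emph{critical dimension}. If there are several optimal codebooks, our results
hold for each of them.

Suppose that $(\lambda_k)$ is regularly varying with index $-\beta$. Luschgy and
Pag\`es \cite{LP04} showed that the optimal distortion is asymptotically the one
given by reverse waterfilling at rate $\ln n$. At that rate about
$(2/\beta)\ln n$ eigenvalues lie above the water table, which led to the
conjecture (see \cite{LP14})
\begin{equation}
 \lim_{n\to\infty}d_n/\ln n=2/\beta. \label{conj}
\end{equation}
In \cite{LP14} they gave a lower bound consistent with \eqref{conj} and reported
numerical support. They also proved that confining the codebook to the
conjectured dimension leaves the leading term of the distortion unchanged. This
does not bound $d_n$ from above. The centroid condition yields $d_n\le n-1$, and
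to our knowledge no upper bound of order $\ln n$ has been available.

Our main result, Theorem~\ref{ThRV}, states that for every $\beta\ge1$
\[
 \frac2\beta<\liminf_{n\to\infty}\frac{d_n}{\ln n}
 \le\limsup_{n\to\infty}\frac{d_n}{\ln n}
 \le2^{1+1/\beta}\,\frac{\beta+1}{\beta^2}.
\]
Thus \eqref{conj} is false, although it predicts the right order of growth.
Theorem~\ref{ThTF} is the corresponding statement in the time--frequency plane.

The last step of the proof has a parallel in \cite{Ham}, whose Szeg\H{o} theorem
we use for Theorem~\ref{ThTF}. In that paper, a coding problem is reduced to
sums of a test function over the eigenvalues, and a Szeg\H{o} theorem valid for
general test functions turns the sums into integrals. The dimension of an
optimal codebook is not visible in the rate distortion function, so new test
functions are needed. They are derived in Sections~\ref{SecUp}
and~\ref{SecLow}, and the Szeg\H{o} step is taken in Section~\ref{SecSz}. Some
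of the tools have a history in quantization. That the cells of an optimal
codebook contribute comparable amounts goes back to Gersho \cite{Gersho} and was
proved in fixed dimension, by adding and deleting single codewords, in
\cite{GLP}. The second variation of the distortion appears in \cite{Pollard},
and instability of the codewords in a new direction is the mechanism of the
phase transitions in \cite{Rose}.

\section{Mathematical Preliminaries}
\subsection{Notation}
Throughout, $n\ge3$, $R=\ln n$, $\C$ is an optimal codebook and $d=d_n$. We
write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm
of $\ell^2$ or $\R^d$, and $e_k$ for the unit vectors. Further,
$x^+=\max\{0,x\}$, $\ln^+x=(\ln x)^+$ and
\[
 \kappa(z)=z-1-\ln z,\qquad z>0.
\]
The density of $(X_1,\ldots,X_d)$ is $f$, and
$\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_d)$. Up to the end of
Section~\ref{SecUp}, all constants, including those implied by $O(\cdot)$, are
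absolute.

\subsection{Basic Concepts and Known Results}
\subsubsection{Optimal codebooks}
We use the following facts from \cite{LP02}. Optimal codebooks exist and have
exactly $n$ points. The Voronoi cell $V_a$ of each $a\in\C$ has a probability
$p_a>0$, and $a=\E[X\,|\,X\in V_a]$ (the centroid condition). After a suitable
choice of the eigenbasis, the span of $\C$ is
$\R^d=\mathrm{span}\{e_1,\ldots,e_d\}$, and $\lambda_d>0$. Hence $V_a$ is a
cylinder over a convex polyhedron in $\R^d$, which we also call $V_a$.

\subsubsection{Log-concavity}
By Pr\'ekopa's theorem \cite{Prekopa}, the function $s\mapsto\P(g(X)\ge s)$ is
log-concave if $g:\R^d\to\R$ is concave. Likewise, a linear functional of $X$,
conditioned on $X\in V_a$, has a log-concave law. Every centered log-concave
random variable $\xi$ satisfies the inequalities of Gr\"unbaum and Borell (see
\cite{LV}),
\begin{equation}
 \P(\xi\le0)\ge1/\e,\qquad \E\xi^2\le C\,(\E|\xi|)^2. \label{GB}
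\end{equation}

\subsubsection{A second water table}
Reverse waterfilling assigns the rate $\frac12\sum_k\ln^+(\lambda_k/\theta)$ to
the water table $\theta$. We shall need the smaller quantity
\begin{equation}
 R_*(\theta)\triangleq\frac12\sum_{\lambda_k>\theta}
 \Big(\ln\frac{\lambda_k}{\theta}-1+\frac{\theta}{\lambda_k}\Big). \label{Rstar}
\end{equation}
On $(0,\lambda_1]$ it decreases continuously and strictly from $\infty$ to $0$.
Define $\theta_n$ and the error parameter $\Err\ge1$ by
\[
 R_*(\theta_n)=R,\qquad \Err=1+\ln(R\tau/\theta_n).
\]
\begin{lemma}\label{LemG}
Let $\theta>0$, and let $\nu$ be a probability measure such that
$\int(x_k-a_k)^2\,\d\nu\le\theta$ whenever $\lambda_k>\theta$. Put
\[
 \chi(x)=\exp\Big(-\frac12\sum_{\lambda_k>\theta}
 \big(\theta^{-1}-\lambda_k^{-1}\big)(x_k-a_k)^2\Big).
\]
Then $\E\chi(X)\le\e^{-R_*(\theta)}\int\chi\,\d\nu$.
\end{lemma}
\begin{IEEEproof}
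Gaussian integration gives
$\E\chi(X)\le\prod_{\lambda_k>\theta}(\theta/\lambda_k)^{1/2}$. Jensen's
inequality gives
$\ln\int\chi\,\d\nu\ge-\frac12\sum_{\lambda_k>\theta}(1-\theta/\lambda_k)$.
\end{IEEEproof}

\subsubsection{Szeg\H{o} theorem for LTV filters}\label{SecHam}
Let $H(t,\omega)$ be a nonzero Schwartz function which is the Weyl symbol of an
operator with real kernel. For $r\ge1$, pass white Gaussian noise of unit
spectral density through the filter with the spread Weyl symbol
$H(t/r,\omega/r)$. By \cite[Secs.~IV and VI]{Ham}, the eigenvalues
$\lambda_k^{(r)}$ of the response are bounded uniformly in $r$, their sum is a
constant times $r^2$, and
\begin{equation}
 \lim_{r\to\infty}\frac1{r^2}\sum_kg(\lambda_k^{(r)})
 =\frac1{2\pi}\iint g\big(|H(t,\omega)|^2\big)\,\d t\,\d\omega \label{Sz}
\end{equation}
for every continuous $g$ for which $\lim_{x\to0+}g(x)/x$ exists.

\section{Exchange of Codewords}
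For $a\in\C$, let $D_a$ be the function \eqref{dist} of the codebook
$\C\setminus\{a\}$. For $y\in\ell^2$ define
\begin{align*}
 \Gamma_a(y)&=\E\big(D_a(X)-|X-y|^2\big)^+,\qquad L_a=\Gamma_a(a),\\
 G(y)&=\E\big(D(X)-|X-y|^2\big)^+.
\end{align*}
Thus $L_a$ is the loss from deleting $a$, and $G(y)$ is the gain from adding
$y$.

\begin{lemma}\label{LemX}
There is an absolute constant $c>0$ such that, for all $y\in\ell^2$ and all
distinct $a,b\in\C$,
\begin{gather}
 G(y)\le\Gamma_a(y)\le L_a, \label{X1}\\
 c\,\theta_n\max_{a'\in\C}p_{a'}\le L_a\le p_a|a-b|^2, \label{X2}\\
 \langle a,\Lambda^{-1}a\rangle\le2\ln(1/p_a), \label{X3}\\
 G(y)\le8\lambda_1R/n,\qquad \ln(1/p_a)\le R+O(\Err). \label{X4}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Replacing $a$ by $y$ results in the distortion $\E D_a(X)-\Gamma_a(y)$, which is
minimal for $y=a$. Together with $D\le D_a$ this proves \eqref{X1}. By the
centroid condition,
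\[
 L_a\le\E\big[|X-b|^2-|X-a|^2;\,X\in V_a\big]=p_a|a-b|^2.
\]

Now let $b$ be a codeword of maximal probability, so that $p_b\ge1/n$. Let
$\sigma^2$ be the largest of the conditional variances of the $X_k$ given
$V_b$, attained at $k$. Apply Lemma~\ref{LemG} with center $b$, with
$\theta=\sigma^2$, and with $\nu$ the conditional law. Since
$\int\chi\,\d\nu\le\E\chi(X)/p_b$, we get $R_*(\sigma^2)\le R$, that is,
$\sigma^2\ge\theta_n$. Let $\xi$ have the conditional law of $X_k-b_k$ and put
$t=\E\xi^+=\frac12\E|\xi|$. Then
\[
 G(b+te_k)\ge p_b\,\E(2t\xi-t^2)^+\ge p_bt^2\ge c\,p_b\sigma^2
\]
by \eqref{GB}. In view of \eqref{X1}, this completes the proof of \eqref{X2}.

For $v\in\R^d$, Jensen's inequality on $V_a$ gives
$p_a\e^{\langle v,a\rangle}\le\E\e^{\langle v,X\rangle}
=\e^{\langle v,\Lambda v\rangle/2}$. The choice $v=\Lambda^{-1}a$ proves
\eqref{X3}.

Finally, let $a$ have minimal probability and let $b\ne a$. By \eqref{X3}, both
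$|a|^2$ and $|b|^2$ are at most $2\lambda_1\ln(1/p_a)$. Hence \eqref{X2} yields
\[
 c\,\theta_n/n\le L_a\le8\lambda_1p_a\ln(1/p_a)\le8\lambda_1R/n,
\]
where we used $p_a\le1/n<1/\e$. The upper bound and \eqref{X1} give the first
claim of \eqref{X4}. The lower bound shows that $u=\ln(1/p_a)$ satisfies
$u-\ln u\le R+O(\Err)$, and the second claim follows.
\end{IEEEproof}

\section{An Upper Bound for the Dimension}\label{SecUp}
The next theorem is not asymptotic and holds for every Gaussian source. It says
that the weakest component in use cannot lie far below $\theta_n$.
\begin{theorem}\label{ThUp}
With $c$ as in Lemma~\ref{LemX}, it holds that $\lambda_d\ge c\,\theta_n/4$ and
\begin{equation}
 R_*(2\lambda_d)\le R+O(\Err). \label{Up}
\end{equation}
\end{theorem}
\begin{IEEEproof}
We work in $\R^d$. Choose $a\in\C$ such that $|a_d|$ is maximal; then
$a_d\ne0$. The function
\[
 g(x)=\tfrac12\min_{b\ne a}\big(|x-b|^2-|x-a|^2\big)
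\]
is concave, and $V_a=\{g\ge0\}$. Each facet $F_b$ of $V_a$ lies in the bisector
of $a$ and a unique $b\in\C$, and its outer normal is $(b-a)/|b-a|$. Near the
relative interior of $F_b$, the function $g$ is affine with gradient $a-b$. With
$\d S$ denoting surface measure, put
\[
 w_b=\frac1{|a-b|}\int_{F_b}f\,\d S,\qquad \Delta=\frac1{p_a}\sum_bw_b.
\]
Let $\nu$ be the probability measure on $\partial V_a$ that equals
$(p_a\Delta|a-b|)^{-1}f\,\d S$ on $F_b$.

\emph{Step 1: the boundary is heavy.} Since $x_df=-\lambda_d\partial_df$, the
centroid condition and the divergence theorem give
\[
 p_aa_d=\int_{V_a}x_df\,\d x=\lambda_d\sum_bw_b(a_d-b_d).
\]
As $|b_d|\le|a_d|$, we obtain
\begin{equation}
 \Delta\ge1/(2\lambda_d). \label{Delta}
\end{equation}
The function $T(s)=\P(g(X)\ge s)$ is log-concave with $T(0)=p_a$. Integration
across the facets shows that its right derivative at $0$ is at most
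$-p_a\Delta$. Therefore $T(s)\le p_a\e^{-\Delta s}$ for $s\ge0$, and
\[
 L_a=2\int_0^\infty T(s)\,\d s\le2p_a/\Delta\le4\lambda_dp_a.
\]
Comparison with \eqref{X2} proves the first claim. We record that
\begin{equation}
 d\le\frac{\tau}{\lambda_d}\le\frac{4\tau}{c\,\theta_n},\qquad
 \min_{b\ne a}|a-b|^2\ge c\,\theta_n, \label{apriori}
\end{equation}
the last inequality being contained in \eqref{X2}.

\emph{Step 2: the boundary is narrow in every direction.} Let $k\le d$ and
$\eta(x)=\epsilon(x_k-a_k)-\epsilon^2/2$. Then
$\Gamma_a(a+\epsilon e_k)=2\E(g+\eta)^+$. Almost everywhere,
\[
 (g+\eta)^+=g^++\eta\,1_{V_a}+\varrho,
\]
where $\varrho=|g+\eta|$ if $g$ and $g+\eta$ have opposite signs, and
$\varrho=0$ otherwise. By the centroid condition,
$\E[\eta\,1_{V_a}]=-\epsilon^2p_a/2$. Hence \eqref{X1} gives
$\E\varrho\le\epsilon^2p_a/2$. On the other hand, let $x$ be in the relative
interior of $F_b$. The integral of $\varrho f$ along a short normal segment
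through $x$ is
\[
 \frac{\epsilon^2(x_k-a_k)^2f(x)}{2|a-b|}+o(\epsilon^2),
\]
uniformly on compact parts of that interior. Since $\varrho\ge0$, letting
$\epsilon\to0$ and exhausting the facets yields
\begin{equation}
 \int(x_k-a_k)^2\,\d\nu\le1/\Delta\le2\lambda_d. \label{narrow}
\end{equation}

\emph{Step 3: conclusion.} Let $\chi$ be as in Lemma~\ref{LemG} with
$\theta=2\lambda_d$; it depends only on coordinates $k<d$. On $F_b$ the normal
component of $x-a$ is $|a-b|/2$. So \eqref{apriori} and the divergence theorem
give
\[
 p_a\Delta\int\chi\,\d\nu\le\frac2{c\,\theta_n}
 \int_{V_a}\mathrm{div}\big((x-a)\chi f\big)\,\d x.
\]
Moreover, $\langle x-a,\nabla\chi\rangle\le0$ and
$-\langle x-a,\Lambda^{-1}x\rangle\le\frac14\langle a,\Lambda^{-1}a\rangle$. By
\eqref{X3}, the integrand is thus at most $(d+\ln(1/p_a))\chi f$. Using
\eqref{X4}, \eqref{Delta} and \eqref{apriori}, we arrive at
\[
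 \int\chi\,\d\nu\le\e^{R+O(\Err)}\,\E\chi(X).
\]
Lemma~\ref{LemG} applies because of \eqref{narrow}, and it gives \eqref{Up}.
\end{IEEEproof}

\section{A Lower Bound for the Dimension}\label{SecLow}
Fix parameters $\gamma>1$ and $0<M<1$. For $m\ge1$ put
\begin{gather}
 W=\frac{\gamma^2}{\gamma-M},\qquad z(m)=\frac\gamma m+W-\gamma,\nonumber\\
 \phi(m)=\frac{\ln\frac{1+(m-1)M}{1+(m-1)M/\gamma}
 -\kappa\big(\max\{1,z(m)\}\big)}{\gamma-1+M}. \label{phi}
\end{gather}
The function $\phi$ is bounded and continuous. It is the correction to reverse
waterfilling in the following theorem.

\begin{theorem}\label{ThLow}
Consider a sequence of sources and optimal codebooks with $n\to\infty$ and
$\lambda_{d+1}>0$. Put $m_k=\lambda_k/\lambda_{d+1}$, and assume that
\[
 \Err+\ln\frac{\tau}{\lambda_{d+1}}=o(R),\qquad
 \sum_{k\le d}(1+\ln m_k)=O(R).
\]
Then
\begin{equation}
 2R\le\sum_{k\le d}\big(\ln m_k-\phi(m_k)\big)+o(R). \label{Low}
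\end{equation}
\end{theorem}

For the rest of this section, and in the Appendix, these assumptions are in
force. We scale the source so that $\lambda_{d+1}=1$, write $X$ for
$(X_1,\ldots,X_d)$, and let all sums run over $k\le d$. Implied constants may
depend on $\gamma$, $M$ and the sequence. The codebook enters through
\[
 \psi(x)=\max_{a\in\C}\big(\langle x,a\rangle-\tfrac12|a|^2\big),\qquad x\in\R^d.
\]
For $\theta\ge1$ and $A\in[0,1)^d$ define
\begin{align*}
 q(x)&=\tfrac12\sum\big(A_kx_k^2+\theta\ln(1-A_k)\big),\\
 \bar q(x)&=\sum\big((A_k-\tfrac12A_k^2)x_k^2-\tfrac12\theta A_k\big),\\
 v(x)&=\theta\sum A_kx_k^2+\theta^2d.
\end{align*}
The first lemma expresses that nothing can be gained by using component $d+1$.

\begin{lemma}\label{LemT}
Uniformly in $\theta$ and $A$,
\[
 \E\exp\Big(-\frac{\bar q-q}{\theta}-(\psi-\bar q)^+-\sqrt v\,\Big)
 \le\e^{-R+o(R)},
\]
all functions being evaluated at $X$.
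\end{lemma}
\begin{IEEEproof}
For $y\in\R^d$ put $Y=\langle x,y\rangle-\frac12|y|^2$ and $s=\psi-Y$. The
component $\xi=X_{d+1}$ is standard normal and independent of $X$, and
\[
 G(y+te_{d+1})=2\E\big(t\xi-\tfrac12t^2-s(X)\big)^+.
\]
Take $t=\sqrt{2j}$ with an integer $j\ge1$. If $s\le j-1$ and $\xi\ge t$, the
bracket is at least $1$. Hence \eqref{X4} gives
\[
 \P(s(X)\le j-1)\le C\sqrt j\,\e^{j}\lambda_1R/n.
\]
Multiply by $\e^{2-j}$ and sum over $j\le\lceil R\rceil$. Larger values of $s$
contribute at most $\e^{1-R}$ to $\E\e^{-s^+}$. Thus, uniformly in $y$,
\begin{equation}
 \E\,\e^{-s(X)^+}\le\e^{-R+o(R)}. \label{nohole}
\end{equation}

Now let $y$ have the law $Q=\bigotimes_k\mathcal N(0,\theta A_k/(1-A_k))$. For
fixed $x$, completing the square gives
$\e^{Y/\theta}\,\d Q=\e^{q/\theta}\,\d Q_x$, where
$Q_x=\bigotimes_k\mathcal N(A_kx_k,\theta A_k)$. Under $Q_x$, the variable $Y$
has mean $\bar q$ and variance
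$\sum(\theta A_k(1-A_k)^2x_k^2+\theta^2A_k^2/2)\le v$. By Jensen's inequality,
\begin{align*}
 \int\e^{-(\psi-Y)^+}\d Q
 &=\e^{q/\theta}\int\e^{-Y/\theta-(\psi-Y)^+}\d Q_x\\
 &\ge\exp\Big(\frac{q-\bar q}{\theta}-(\psi-\bar q)^+-\sqrt v\,\Big).
\end{align*}
Integration of \eqref{nohole} with respect to $Q$ finishes the proof.
\end{IEEEproof}

By \eqref{X4}, no cell has a probability much below $1/n$. The second lemma
deduces that only few codewords are close to the origin. Abbreviate
$u_k=(m_k-1)M$.
\begin{lemma}\label{LemC}
Suppose that $2R\ge\sum\big(\ln m_k-u_k/(1+u_k)\big)$. Then
$N\triangleq\sum_{a\in\C}\e^{-M|a|^2/2}$ satisfies
\[
 2\ln N\le2R(1-M)+\sum\big(M\ln m_k-\ln(1+u_k)\big)+o(R).
\]
\end{lemma}
\begin{IEEEproof} See the Appendix. \end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{ThLow}]
Put $z_k=z(m_k)$ and $S_k=\max\{1,1/z_k\}$. Since $W-\gamma\ge M$, we have
$1\le S_k\le1/M$. We first note that
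\begin{equation}
 \phi(m_k)\le\frac{u_k}{1+u_k}\le1-\frac{S_k}{m_k}. \label{order}
\end{equation}
The first inequality holds because the logarithm in \eqref{phi} is at most
$(\gamma-1)u_k/(\gamma+u_k)$. The second holds because both $m_k$ and
$m_kz_k=\gamma+(W-\gamma)m_k$ are at least $1+u_k$.

Assume that \eqref{Low} fails. Then, for some $\epsilon>0$ and along a
subsequence,
\begin{equation}
 2R\ge\sum\big(\ln m_k-\phi(m_k)\big)+\epsilon R. \label{contra}
\end{equation}
By \eqref{order}, Lemma~\ref{LemC} applies, and
\[
 B\triangleq2R-\sum\big(\ln m_k-1+S_k/m_k\big)\ge\epsilon R.
\]
Let $f_S$ be the density of $\bigotimes_k\mathcal N(0,S_k)$, and let $\E_S$ be
the corresponding expectation. Take $\theta=1$ and $A_k=1-1/S_k$. We estimate
$\E_S(\psi-\bar q)^+$ from both sides.

\emph{From below.} Direct computation gives
\[
 \E_S\bar q=\tfrac12\sum(S_k-1),\qquad \E_S(\bar q-q)=\tfrac12\sum\ln S_k,
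\]
as well as $\E_S\ln(f_S/f)=\frac12\sum\kappa(S_k/m_k)$ and
$\E_S\sqrt v=O(\sqrt R)$. For any integrable function $F$, Jensen's inequality
shows that $\ln\E\e^{F}\ge\E_SF-\E_S\ln(f_S/f)$. Hence Lemma~\ref{LemT} implies
\begin{equation}
 2\,\E_S(\psi-\bar q)^+\ge B-o(R). \label{below}
\end{equation}

\emph{From above.} Bound the maximum in $\e^{\gamma\psi}$ by the sum over $\C$.
Since $\gamma-\gamma^2/W=M$, we obtain
\[
 \int\e^{\gamma\psi(x)-W|x|^2/2}\,\d x\le K\triangleq(2\pi/W)^{d/2}N.
\]
Therefore $Z=\gamma\psi-W|x|^2/2-\ln(Kf_S)$ satisfies $\E_S\e^Z\le1$, so that
$\E_SZ^+\le1$. Write $\psi-\bar q=Z/\gamma+U$. Then $U$ is a constant plus a
diagonal quadratic form with bounded coefficients, so its standard deviation
under $f_S$ is $O(\sqrt d)$. Consequently,
\begin{equation}
 \E_S(\psi-\bar q)^+\le(\E_SU)^++o(R). \label{above}
\end{equation}
The mean of $U$ is given by
\[
 2\gamma\,\E_SU=2\ln N+\sum\big(\kappa(WS_k)-\gamma(S_k-1)\big).
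\]

Since $B\ge\epsilon R$, it follows from \eqref{below} and \eqref{above} that
$\gamma B\le2\gamma\,\E_SU+o(R)$. Inserting Lemma~\ref{LemC} and collecting
terms, we get
\begin{multline*}
 2R(\gamma-1+M)\le\sum\big[(\gamma+M)\ln m_k-\ln(1+u_k)\\
 +z_kS_k-1-\ln(WS_k)\big]+o(R).
\end{multline*}
Now use the identities
\begin{gather*}
 z_kS_k-1-\ln S_k=\ln z_k+\kappa(\max\{1,z_k\}),\\
 z_k/W=(1+u_k/\gamma)/m_k.
\end{gather*}
They show that the $k$th summand equals $(\gamma-1+M)(\ln m_k-\phi(m_k))$. This
contradicts \eqref{contra}.
\end{IEEEproof}

\section{Waterfilling Theorems for the Critical Dimension}\label{SecSz}
\subsection{From Sums to Integrals}
The following property is all that we need of a Szeg\H{o} theorem.
\begin{definition}\label{DefSz}
Let $\mu\ne0$ be a measure without atoms on $(0,\infty)$. A sequence of sources,
paired with codebook sizes $n\to\infty$, has the \emph{eigenvalue density} $\mu$
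if $\ln^+\tau=o(R)$ and
\[
 \lim\frac1R\sum_kg(\lambda_k)=\int g\,\d\mu\in\R
\]
for every continuous $g$ that vanishes near $0$ and is $O(\ln\lambda)$ at
infinity.
\end{definition}
As $\mu$ has no atoms, the limit relation extends to functions with a jump, even
if the position of the jump varies and converges. Put
$\mathcal N_\mu(\theta)=\mu((\theta,\infty))$, and define $\theta_0$ and
$\theta_*<\theta_0$ by
\begin{equation}
 \int\ln^+\frac\lambda{\theta_0}\,\d\mu=2,\qquad
 \int_{\lambda>\theta_*}\kappa\Big(\frac{\theta_*}\lambda\Big)\d\mu=2.
 \label{tables}
\end{equation}
Here $\theta_0$ is the classical water table, so reverse waterfilling keeps
$(\mathcal N_\mu(\theta_0)+o(1))R$ components.

\begin{theorem}\label{ThSz}
If the sources have the eigenvalue density $\mu$, there is
$\theta_1\in(0,\theta_0)$ such that
\begin{equation}
 \mathcal N_\mu(\theta_1)\le\liminf\frac dR\le\limsup\frac dR
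 \le\mathcal N_\mu(\theta_*/2). \label{main}
\end{equation}
Moreover, every nonzero limit point $\theta$ of $\lambda_{d+1}$ is finite, and
for all $\gamma>1$, $0<M<1$ it satisfies
\begin{equation}
 \int_{\lambda>\theta}\Big(\ln\frac\lambda\theta
 -\phi\Big(\frac\lambda\theta\Big)\Big)\d\mu\ge2. \label{limpt}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Definition~\ref{DefSz}, applied to the sum \eqref{Rstar}, shows that
$\theta_n\to\theta_*$; hence $\Err=o(R)$. It also shows that
$\lim R_*(\theta)/R>1$ for each $\theta<\theta_*$. By Theorem~\ref{ThUp},
$\liminf\lambda_d\ge\theta_*/2$. Since $d\le\#\{k:\lambda_k\ge\lambda_d\}$, the
upper bound in \eqref{main} follows.

Along a subsequence with $\lambda_{d+1}\to\theta\in(0,\infty]$, the assumptions
of Theorem~\ref{ThLow} hold. If $\theta=\infty$, the right-hand side of
\eqref{Low} is $o(R)$, which is impossible. So $\theta$ is finite, and
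\eqref{Low} turns into \eqref{limpt}. In particular, $\mathcal N_\mu(\theta)>0$.

Next we show that, for $\gamma=1+\epsilon$, $M=\epsilon$ and small $\epsilon>0$,
\begin{equation}
 \int_{\lambda>\theta}\phi(\lambda/\theta)\,\d\mu>0. \label{pos}
\end{equation}
The logarithm in \eqref{phi} is nonnegative, and after division by $\epsilon^2$
it tends to $m-1$. By Fatou's lemma, its integral is at least a positive
multiple of $\epsilon^2$. Further, $z(m)=(1+\epsilon)(1/m+\epsilon)$. Hence the
$\kappa$-term is $O(\epsilon^2)$, and it vanishes unless $m\le1+O(\epsilon)$.
Because $\mu$ has no atoms, its integral is $o(\epsilon^2)$. This proves
\eqref{pos}.

From \eqref{limpt} and \eqref{pos} we get $\int\ln^+(\lambda/\theta)\,\d\mu>2$,
that is, $\theta<\theta_0$. Thus $\limsup\lambda_{d+1}<\theta_0$. Choose
$\theta_1$ strictly between these two numbers and use
$d\ge\#\{k:\lambda_k>\lambda_{d+1}\}$.
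\end{IEEEproof}

\subsection{Regularly Varying Eigenvalues}
\begin{theorem}\label{ThRV}
Let $(\lambda_k)$ be summable and regularly varying with index $-\beta$,
$\beta\ge1$. Put $g_\beta=\sup_{\gamma,M}\int_0^1\phi(x^{-\beta})\,\d x$. Then
$0<g_\beta<\beta$, and every sequence of optimal codebooks satisfies
\[
 \frac2{\beta-g_\beta}\le\liminf_{n\to\infty}\frac{d_n}{\ln n}
 \le\limsup_{n\to\infty}\frac{d_n}{\ln n}
 \le2^{1+1/\beta}\,\frac{\beta+1}{\beta^2}.
\]
In particular, \eqref{conj} is false.
\end{theorem}
\begin{IEEEproof}
Divide all eigenvalues by $\lambda_{\lceil R\rceil}$, which does not affect
$d_n$. Then $\ln\tau=O(\ln R)$. By the uniform convergence theorem and Potter's
bounds \cite{BGT}, the rescaled sources have as eigenvalue density the image of
Lebesgue measure on $(0,\infty)$ under $x\mapsto x^{-\beta}$. Thus
$\mathcal N_\mu(\theta)=\theta^{-1/\beta}$ and
\[
 \int_{\lambda>\theta}F(\lambda/\theta)\,\d\mu
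 =\mathcal N_\mu(\theta)\int_0^1F(x^{-\beta})\,\d x.
\]
For $F(m)=\ln m$ the last integral is $\beta$, and for $F(m)=\kappa(1/m)$ it is
$\beta^2/(\beta+1)$. Hence $\mathcal N_\mu(\theta_*)=2(\beta+1)/\beta^2$, and
\eqref{main} gives the upper bound. That bound excludes $0$ as a limit point of
$\lambda_{d+1}$. For any limit point $\theta$, \eqref{limpt} yields
$\mathcal N_\mu(\theta)(\beta-g_\beta)\ge2$, and $d/R$ tends to
$\mathcal N_\mu(\theta)$ along the corresponding subsequence. Finally,
$g_\beta>0$ by \eqref{pos}.
\end{IEEEproof}

\begin{example}
For Brownian motion on $[0,1]$ we have $\lambda_k=(\pi(k-\frac12))^{-2}$, so
$\beta=2$. Take $\gamma=3/2$ and $M=1/4$. Then
$z(x^{-2})=\frac32x^2+\frac3{10}$, which exceeds $1$ for $x>x_0=\sqrt{7/15}$.
The two integrals arising from \eqref{phi} are elementary, since
$\ln(1+ax^2)$ has the primitive $x\ln(1+ax^2)-2x+2a^{-1/2}\arctan(\sqrt a\,x)$.
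Their values are
\begin{align*}
 \int_0^1\ln\frac{3(1+3x^2)}{2(1+5x^2)}\,\d x&=0.1803\ldots,\\
 \int_{x_0}^1\kappa\big(\tfrac32x^2+\tfrac3{10}\big)\,\d x&=0.0224\ldots.
\end{align*}
Division of the difference by $\gamma-1+M=3/4$ gives $g_2>0.21$. The upper
constant is $3/\sqrt2$. Hence, for all sufficiently large $n$,
\[
 1.11\ln n\le d_n\le2.13\ln n.
\]
\end{example}

\subsection{The Critical Dimension in the Time--Frequency Plane}
Consider the sources of Section~\ref{SecHam} with codebooks of size
$n=\lfloor\e^{\rho r^2}\rfloor$, where $\rho>0$ is fixed. Put $\Phi=|H|^2$, and
let $\mathcal A(\theta)$ be the area of $\{\Phi>\theta\}$ divided by $2\pi$.
Define $\theta_0$ and $\theta_*$ by
\begin{align*}
 \rho&=\frac1{4\pi}\iint_{\Phi>\theta_0}\ln\frac\Phi{\theta_0}\,\d t\,\d\omega\\
 &=\frac1{4\pi}\iint_{\Phi>\theta_*}
 \Big(\ln\frac\Phi{\theta_*}-1+\frac{\theta_*}\Phi\Big)\d t\,\d\omega.
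\end{align*}
The first equation is the reverse waterfilling formula of \cite{Ham}.
\begin{theorem}\label{ThTF}
If each level set $\{\Phi=\theta\}$, $\theta>0$, has area zero, then
\[
 \mathcal A(\theta_0)<\liminf_{r\to\infty}\frac d{r^2}
 \le\limsup_{r\to\infty}\frac d{r^2}\le\mathcal A(\theta_*/2).
\]
\end{theorem}
\begin{IEEEproof}
By \eqref{Sz}, along any sequence $r\to\infty$ the eigenvalue density is the
image of $\d t\,\d\omega/(2\pi\rho)$ under $\Phi$, restricted to $(0,\infty)$.
So Theorem~\ref{ThSz} applies with $\mathcal N_\mu=\mathcal A/\rho$. Since
$\theta_0<\max\Phi$, the open set $\{\theta_1<\Phi<\theta_0\}$ is nonempty.
Hence $\mathcal A(\theta_1)>\mathcal A(\theta_0)$.
\end{IEEEproof}

\begin{example}
For the Gaussian filter $H(t,\omega)=\e^{-(t^2+\omega^2)/2}$ we have
$\mathcal A(\e^{-l})=l/2$. The two water tables $\theta_0=\e^{-l_0}$ and
$\theta_*=\e^{-l_*}$ are determined by
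\[
 8\rho=l_0^2=(l_*-1)^2+1-2\e^{-l_*},
\]
so that $l_*<1+l_0$. All limit points of $d/r^2$ therefore lie strictly between
$\sqrt{2\rho}$ and $\sqrt{2\rho}+(1+\ln2)/2$. The reverse waterfilling count
$\sqrt{2\rho}\,r^2$ is too small at every rate, although its relative error
vanishes as $\rho\to\infty$.
\end{example}

\subsection{Comparison with Classical Work}
The following interpretation is not used in the proofs. In the classical test
channel \cite{Berger}, a component above the water table is the sum of a
codeword entry of variance $\lambda_k-\theta$ and an error of variance $\theta$.
The conditional law of the source given a codeword $a$ has the relative entropy
$R_*(\theta)+\frac12\langle a,\Lambda^{-1}a\rangle$ with respect to the source.
For a typical codeword this is the reverse waterfilling rate. An exactly optimal
codebook, however, gives \emph{all} its cells a probability close to $1/n$ on
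the exponential scale. Cells near the origin spend less of their budget $R$ on
the second term. They have a lower water table and bring further components into
play. Such cells are too rare to affect the leading term of the distortion,
which reconciles our results with those of \cite{LP04}, \cite{LP14}.

\section{Conclusion}
The critical dimension of a Gaussian source has been enclosed between two
quantities of waterfilling type. For regularly varying eigenvalues it has exact
order $\ln n$ and exceeds the conjectured value $(2/\beta)\ln n$ by a fixed
proportion. For sources generated by LTV filters, a Szeg\H{o} theorem gave the
same conclusion in terms of areas in the time--frequency plane. The two
constants do not coincide, and we have not proved that $d_n/\ln n$ has a limit.
The lower bound is asymptotic and says nothing about codebooks of the sizes
accessible to computation.

\appendix[Proof of Lemma~\ref{LemC}]
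For $1\le\theta\le1/M$ define
\[
 \zeta(\theta)=-2\theta MR+\sum_{m_k>\theta}
 \Big(\theta M\ln\frac{m_k}\theta-\ln\big(1+(m_k-\theta)M\big)\Big).
\]
Its derivative is
\[
 \zeta'(\theta)=M\Big[\sum_{m_k>\theta}
 \Big(\ln\frac{m_k}\theta-1+\frac1{1+(m_k-\theta)M}\Big)-2R\Big].
\]
Each summand here vanishes at $\theta=m_k$ and has a derivative of at most
$M-1/\theta\le0$. So $\zeta'$ is nonincreasing. The hypothesis of the lemma says
that $\zeta'(1)\le0$, and hence $\zeta(\theta)\le\zeta(1)$. Note that
$\zeta(1)=O(R)$. We shall prove that, uniformly for $0\le t\le R^{3/2}$,
\begin{equation}
 \P(\psi(X)\le t)\le\exp\big(Mt+\tfrac12\zeta(1)+o(R)\big). \label{tail}
\end{equation}

Since $\E\exp(|X|^2/(4\tau))\le2$, the event $|X|^2>\tau R^2$ has probability at
most $2\e^{-R^2/4}$ and may be discarded. In Lemma~\ref{LemT} choose
\[
 A_k=A_k(\theta)=(1-\theta M)(1-\theta/m_k)^+,
\]
and write $q_\theta$, $\bar q_\theta$, $v_\theta$ for the resulting functions.
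The map $\theta\mapsto\bar q_\theta(x)$ has a Lipschitz constant $O(|x|^2+d)$,
and $\bar q_{1/M}=0$. Take a grid in $[1,1/M]$ that contains both end points,
has mesh at most $1/(\tau R^2)$, and consists of $\e^{o(R)}$ points. For a grid
point $\theta$, let $E_\theta$ be the set of all $x$ with $\psi(x)\le t$ and
$|x|^2\le\tau R^2$ for which $\theta$ is the smallest grid point satisfying
$\bar q_\theta(x)\le t$. These sets cover the event under consideration.

On $E_\theta$ we have $\sum A_kx_k^2\le2t+\theta d$, so $\sqrt{v_\theta}=o(R)$.
If $\theta=1$, then $(\psi-\bar q_1)^+\le t-\bar q_1$ on $E_1$. If $\theta>1$,
then $t-O(1)\le\bar q_\theta\le t$ on $E_\theta$, by minimality and the
Lipschitz bound. In both cases
\[
 -\frac{\bar q_\theta-q_\theta}\theta-(\psi-\bar q_\theta)^+
 \ge\frac{q_\theta-t}\theta-O(1).
\]
Therefore Lemma~\ref{LemT} gives
\begin{equation}
 \E\big[1_{E_\theta}\e^{(q_\theta-t)/\theta}\big]\le\e^{-R+o(R)}. \label{Eth}
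\end{equation}
For $\theta<1/M$, H\"older's inequality with the weights $\theta M$ and
$1-\theta M$ yields
\[
 \P(E_\theta)\le\e^{Mt-\theta MR+o(R)}
 \Big(\E\,\e^{-Mq_\theta/(1-\theta M)}\Big)^{1-\theta M}.
\]
The expectation is a Gaussian integral, to which only the indices with
$m_k>\theta$ contribute. For these,
\[
 \frac{MA_km_k}{1-\theta M}=(m_k-\theta)M,\quad
 1-A_k=\frac{\theta\,(1+(m_k-\theta)M)}{m_k}.
\]
Inserting these values, we find
\[
 \P(E_\theta)\le\exp\big(Mt+\tfrac12\zeta(\theta)+o(R)\big).
\]
For $\theta=1/M$ the same bound is \eqref{Eth} itself, because then $q_\theta=0$
and $\zeta(\theta)=-2R$. Summation over the grid proves \eqref{tail}.

On the cell $V_a$ we have $\psi(x)=\frac12|a|^2+\langle x-a,a\rangle$. By the
centroid condition and \eqref{GB}, the part of $V_a$ on which
$\psi\le\frac12|a|^2$ has probability at least $p_a/\e$. By \eqref{X4}, this is
at least $\e^{-R-o(R)}$. Thus \eqref{tail} implies
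\[
 \#\{a\in\C:\tfrac12|a|^2\le t\}\le\exp\big(R+Mt+\tfrac12\zeta(1)+o(R)\big).
\]
Multiply by $\e^{-M(t-1)}$ and sum over the integers $0\le t\le R^{3/2}$. The
remaining codewords contribute at most $n\exp(M-MR^{3/2})$ to $N$, which is
negligible. Hence $2\ln N\le2R+\zeta(1)+o(R)$, which is the assertion.
\hfill$\blacksquare$

\end{document}
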